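\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}

\title[Stabilizer codes beyond the Gilbert-Varshamov bound]{Stabilizer codes beyond the Gilbert-Varshamov bound for every $q\geq 41$ and a Steane-like enlargement without self-orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stabilizer codes; Gilbert-Varshamov bound; Steane enlargement; Hermitian duality; Algebraic geometry codes}

\begin{document}

\begin{abstract}
We prove that $q$-ary stabilizer codes exceed the asymptotic quantum Gilbert-Varshamov bound for every prime power $q\geq 41$, and in particular for every prime from $41$ on. For large $q$ and suitable relative distances, their redundancy is arbitrarily close to $8/9$ of the one in that bound. The codes come from a Steane-like enlargement which accepts any linear code over $\F_{q^2}$, with no orthogonality hypothesis, and keeps both its dimension and its minimum distance.
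\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

The usual benchmark for a quantum code is the Gilbert-Varshamov (GV) bound \cite{AK,FM,KKKS}, which records what a random choice achieves. Galindo, Hernando and Ruano \cite{GHR} combined evaluation codes with a generalization of the enlargement of Steane \cite{Steane} and Hamada \cite{Hamada}, and obtained many stabilizer codes exceeding the finite forms of this bound. We study the asymptotic question: over a fixed field, can stabilizer codes of growing length beat the GV bound by an exponential factor?

Throughout, $q$ is a prime power and $Q=q^2$. We equip $\F_Q^n$ with the Hermitian product $\mathbf{x}\cdot_h\mathbf{y}=\sum x_iy_i^q$, and write $C^{\perp_h}$ for the dual of a linear code $C$ and $\wt$ for the Hamming weight. An $[[n,k,d]]_q$ stabilizer code is a $q^k$-dimensional subspace of $\mathbb{C}^{q^n}$, with minimum distance $d$, which is a joint eigenspace of commuting Pauli operators. We only need the following way of producing them.

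\begin{teo}\label{herm}\cite{KKKS}
If $C$ is a linear $[n,k,\geq d]$ code over $\F_Q$ and $C^{\perp_h}\subseteq C$, then there is an $[[n,2k-n,\geq d]]_q$ stabilizer code, pure to $d$.
\end{teo}

We call a pair $(\delta,R)$ \emph{attainable} if Theorem \ref{herm} yields $[[n_i,k_i,\geq d_i]]_q$ codes with $n_i\to\infty$, $\liminf d_i/n_i\geq\delta$ and $\liminf k_i/n_i\geq R$. For $0<x<1-1/Q$, set
\[
H(x)=x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x).
\]
This function is strictly increasing and strictly concave. The asymptotic quantum GV bound guarantees the rate $1-2H(\delta)$ at relative distance $\delta$. The classical GV bound over $\F_Q$ guarantees $1-H(\delta)$, and for $q\geq7$ it is exceeded by the codes of Tsfasman, Vl\u{a}du\c{t} and Zink.

\begin{teo}\label{tvz}\cite{TVZ,GS}
For every $\rho$ with $1/(q-1)<\rho<1$, there are linear $[m_i,m_i-r_i,d_i]$ codes over $\F_Q$ such that $m_i\to\infty$, $r_i/m_i\to\rho$ and $\liminf d_i/m_i\geq\rho-1/(q-1)$.
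\end{teo}

These codes are not known to contain their Hermitian duals, so they cannot be used in Theorem \ref{herm}. The asymptotic constructions of quantum codes from curves \cite{ALT,Mat,FLX,Nie} work instead with curves over $\F_q$. They lead to rates of about $1-2\delta-2/A(q)$, where $A(q)$ is Ihara's constant. For squares $q$, this exceeds the quantum GV bound from $q=361$ on, and the towers of \cite{BBGS} cover all large non-prime $q$. For prime $q$ the published lower bounds on $A(q)$ are too weak, and we know of no published exponential improvement in any prime dimension. The recent work of Yuan and Zhu \cite{YZ1,YZ2} applies to every $q$ and improves the bound by a factor of order $n$, which leaves the asymptotic rate unchanged. Our main result is the following.

\begin{teo}\label{main}
Let $q\geq41$ be a prime power. There is a nonempty open interval such that, for every $\delta$ in it, some pair $(\delta,R)$ with
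\[
R>1-2H(\delta)>0
\]
is attainable.
\end{teo}

The proof uses the codes of Theorem \ref{tvz} as they are, through a new enlargement. Let $V(\ell,t)$ be the number of vectors of weight at most $t$ in $\F_Q^\ell$. Let $W(m,\ell,e,d)$ be the number of pairs $(\mathbf{x},\mathbf{y})\in\F_Q^m\times\F_Q^\ell$ such that
\[
\wt(\mathbf{y})\geq e\qquad\text{and}\qquad\wt(\mathbf{x})+\wt(\mathbf{y})<d .
\]

\begin{teo}\label{enl}
Assume $q>2$ and let $A$ be any linear $[m,k,\geq d]$ code over $\F_Q$ with $r=m-k\geq1$. Let $s,e$ be positive integers and set $\ell=r+2s$. If
\begin{equation}\label{crit}
Q^{1-s}\,V(\ell,e-1)+Q^{1-r-s}\,W(m,\ell,e,d)<1,
\end{equation}
then there is a linear $[m+\ell,m+s,\geq d]$ code over $\F_Q$ that contains its Hermitian dual. Consequently, there is an $[[m+\ell,k,\geq d]]_q$ stabilizer code.
\end{teo}

The layout of this construction has precedents. Lison\v{e}k and Singh \cite{LS} append coordinates to a code in order to repair its lack of self-orthogonality. Any linear code also defines an entanglement-assisted code \cite{BDH}, and Lai and Brun \cite{LB} protect the receiver's share of the entanglement with a second stabilizer code, of distance $e$. This guarantees distance $\min\{d,e\}$, and taking $e=d$ costs far more than Theorem \ref{tvz} gains.

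The new point is that $e$ can be much smaller than $d$. We attach a short second block through a random unitary matrix, and give it a \emph{relative} distance just above that of the whole code. A codeword which vanishes on this block belongs to $A$. Any other light codeword must be denser on this block than on average. Vectors of that kind form an exponentially small part of the Hamming ball, and this is where the GV count is beaten.

Section \ref{sec1} gives the asymptotic form of Theorem \ref{enl}. Section \ref{sec2} proves Theorem \ref{main} and measures the gain for large $q$. Section \ref{sec3} contains numerical values and the limits of the method. Theorem \ref{enl} is proved in the appendix.

\section{Stabilizer codes from arbitrary linear codes}\label{sec1}

In this section we show that the enlargement attains points on chords of the curve $R=1-2H(\delta)$. As the curve is strictly convex, such points lie above it.

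\subsection{A counting estimate}
For $0<u<1-1/Q$, set
\[
z_u=\frac{u}{(Q-1)(1-u)}.
\]
Then $0<z_u<1$, the number $z_u$ increases with $u$, and
\begin{equation}\label{ident}
1+(Q-1)z_u=(1-u)^{-1},\qquad z_u^{-u}(1-u)^{-1}=Q^{H(u)}.
\end{equation}

\begin{pro}\label{count}
Fix $0<u<v<1-1/Q$. Let $e=\lceil v\ell\rceil$ and $d=e+\lfloor um\rfloor$. Then
\[
V(\ell,e-1)\leq Q^{\ell H(v)}\qquad\text{and}\qquad W(m,\ell,e,d)\leq z_v^{-1}\,Q^{mH(u)+\ell H(v)}.
\]
\end{pro}

\begin{proof}
If $\wt(\mathbf{y})\leq e-1$, then $z_v^{\wt(\mathbf{y})-v\ell}\geq1$. Summing this expression over all $\mathbf{y}\in\F_Q^\ell$ and using \eqref{ident} gives the first bound.

Now take a pair counted by $W$ and put $i=\wt(\mathbf{x})$, $j=\wt(\mathbf{y})$. Since $i+j<d$, $j\geq e$ and $z_u<z_v<1$, we have
\[
1\leq z_u^{\,i+j-d}\,(z_v/z_u)^{\,j-e}=z_u^{\,i-(d-e)}\,z_v^{\,j-e}.
\]
Summing the right-hand side over all of $\F_Q^m\times\F_Q^\ell$, we obtain
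\[
W(m,\ell,e,d)\leq z_u^{-(d-e)}(1-u)^{-m}\;z_v^{-e}(1-v)^{-\ell}.
\]
The second bound follows from $d-e\leq um$, $e\leq v\ell+1$ and \eqref{ident}.
\end{proof}

\subsection{Results on stabilizer codes}
We say that a sequence of linear $[m_i,m_i-r_i,d_i]$ codes with $m_i\to\infty$ has \emph{redundancy} $\rho$ and \emph{relative distance} at least $\delta'$ when $r_i/m_i\to\rho$ and $\liminf d_i/m_i\geq\delta'$.

\begin{teo}\label{chord}
Assume $q>2$. Let $0<\delta<\varepsilon<1-1/Q$ with $H(\varepsilon)<1/2$, and set
\[
a=\frac{H(\delta)}{1-2H(\varepsilon)},\qquad
\delta^*=\frac{\delta+a\varepsilon}{1+a},\qquad
R^*=\frac{1-H(\delta)}{1+a}.
\]
Suppose that some sequence of linear codes over $\F_Q$ has redundancy $H(\delta)$ and relative distance at least $\delta+a\varepsilon$. Then $(\delta^*,R^*)$ is attainable, and $R^*>1-2H(\delta^*)>0$.
\end{teo}

\begin{proof}
Fix $0<\tau<\delta$ and put $u=\delta-\tau$, $v=\varepsilon-\tau$. For a code $A$ in the sequence, with length $m$ and dimension $m-r$, choose
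\[
s=\lceil aH(\varepsilon)m\rceil,\qquad\ell=r+2s,\qquad e=\lceil v\ell\rceil,\qquad d=e+\lfloor um\rfloor .
\]
As $m\to\infty$, we have $\ell/m\to H(\delta)+2aH(\varepsilon)=a$. Hence $d/m\to u+av<\delta+a\varepsilon$, and so $A$ has minimum distance at least $d$ when $m$ is large. By Proposition \ref{count},
\begin{align*}
Q^{1-s}V(\ell,e-1)&\leq Q^{m\left(a(H(v)-H(\varepsilon))+o(1)\right)},\\
Q^{1-r-s}W(m,\ell,e,d)&\leq Q^{m\left(H(u)-H(\delta)+a(H(v)-H(\varepsilon))+o(1)\right)}.
\end{align*}
Both bounds tend to zero exponentially, so \eqref{crit} holds for large $m$. Theorem \ref{enl} then gives $[[m+\ell,m-r,\geq d]]_q$ codes, with
\[
\frac{m-r}{m+\ell}\to R^*\qquad\text{and}\qquad\frac{d}{m+\ell}\to\frac{u+av}{1+a}=\delta^*-\tau .
\]
Letting $\tau\to0$ along a diagonal sequence shows that $(\delta^*,R^*)$ is attainable.

Finally, the definition of $a$ gives
\begin{equation}\label{red}
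1-R^*=\frac{a+H(\delta)}{1+a}=2\,\frac{H(\delta)+aH(\varepsilon)}{1+a}.
\end{equation}
By strict concavity this is smaller than $2H(\delta^*)$. Moreover $2H(\delta^*)<1$, because $\delta^*<\varepsilon$.
\end{proof}

Taking $\varepsilon$ close to $\delta$ tells us by how much a classical family has to beat the classical bound.

\begin{cor}\label{transfer}
Assume $q>2$ and let $0<\delta<1-1/Q$ satisfy $\rho:=H(\delta)<1/2$. Suppose that some sequence of linear codes over $\F_Q$ has redundancy $\rho$ and relative distance at least $\delta'$, where
\[
\delta'>\delta\left(1+\frac{\rho}{1-2\rho}\right).
\]
Then the conclusion of Theorem \ref{main} holds for $q$.
\end{cor}

\begin{proof}
Keep $\delta$ fixed. The quantity $\delta+a\varepsilon$ is continuous in $\varepsilon$, and at $\varepsilon=\delta$ it is less than $\delta'$. So Theorem \ref{chord} applies to all $\varepsilon$ in some interval $(\delta,\varepsilon_0)$. On this interval $\delta^*=\delta+(\varepsilon-\delta)a/(1+a)$ is continuous and strictly increasing, so its values fill an open interval.
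\end{proof}

\section{Stabilizer codes from algebraic geometry codes}\label{sec2}

We now apply Section \ref{sec1} to the codes of Theorem \ref{tvz}. Only the field $\F_Q$ enters, and $Q$ is a square whether or not $q$ is prime.

\subsection{Proof of Theorem \ref{main}}
Take $\delta=1/(2\sqrt q)$ and write $\rho=H(\delta)=(1+\theta)\delta$. By Corollary \ref{transfer}, with $\delta'=\rho-1/(q-1)$, it is enough to prove that $\rho<1/2$ and
\begin{equation}\label{goal}
\theta>\frac{2\sqrt q}{q-1}+\frac{\rho}{1-2\rho}.
\end{equation}
Notice that \eqref{goal} implies $\rho>1/(q-1)$, as Theorem \ref{tvz} requires.

The definition of $H$ gives
\[
\theta=\frac14+\frac{\kappa}{2\ln q},\qquad\text{where}\quad\kappa=\ln2+\ln(1-q^{-2})+\psi(\delta)
\]
and
\[
\psi(\delta)=-\frac{(1-\delta)\ln(1-\delta)}{\delta}=1-\sum_{j\geq1}\frac{\delta^j}{j(j+1)}.
\]
For $q\geq41$ we have $\delta<0.0781$, and therefore
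\[
1>\psi(\delta)>1-\frac\delta2-\frac{\delta^2}{6(1-\delta)}>0.9598 .
\]
Since $0>\ln(1-q^{-2})>-0.0006$, it follows that $1.652<\kappa<1.694$.

We first bound the left-hand side of \eqref{goal}. The function $\ln q/\sqrt q$ decreases for $q\geq41$, so
\begin{equation}\label{left}
\theta>\frac14+\frac{0.826}{\ln q}\geq\left(\frac14+\frac{0.826}{\ln41}\right)\frac{\ln41}{\ln q}>0.472\,\sqrt{41/q}.
\end{equation}

Next, $\theta<1/4+0.847/\ln41<0.479$. Thus $\rho<1.479\,\delta<1/2$, and the right-hand side of \eqref{goal} is less than
\[
F(q)=\frac{2\sqrt q}{q-1}+\frac{1.479}{2\sqrt q-2.958}.
\]
Both summands of $\sqrt q\,F(q)$ decrease with $q$, and $F(41)<0.3202+0.1502<0.471$. Hence $F(q)<0.471\sqrt{41/q}$. Together with \eqref{left}, this proves \eqref{goal}. \qed

\subsection{The gain over large fields}
At relative distance of order $q^{-c}$, the redundancy drops by a constant factor.

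\begin{teo}\label{large}
Fix $0<c<1$ and $\eta>0$. For every sufficiently large prime power $q$, there is an attainable pair $(\delta^*,R^*)$ with $q^{-c}<\delta^*<2q^{-c}$ and
\[
1-R^*\leq\left(\frac{4(1+c)}{(2+c)^2}+\eta\right)2H(\delta^*).
\]
\end{teo}

\begin{proof}
Take $\delta=q^{-c}$ and a constant $\varepsilon$ with $0<\varepsilon<c/(2+3c)$. As $q\to\infty$, we have $H(\delta)/\delta\to1+c/2$, $H(\varepsilon)\to\varepsilon$ and $1/(q-1)=o(\delta)$. In the notation of Theorem \ref{chord}, $a\to0$ and
\[
\frac{a\varepsilon}{\delta}\to t:=\frac{(1+c/2)\,\varepsilon}{1-2\varepsilon}<\frac c2 .
\]
So $\delta+a\varepsilon\leq H(\delta)-1/(q-1)$ for large $q$, and Theorems \ref{tvz} and \ref{chord} apply.

We have $\delta^*/\delta\to1+t$, which lies between $1$ and $2$, and $2H(\delta^*)/\delta^*\to2+c$. By \eqref{red},
\[
\frac{1-R^*}{2H(\delta^*)}\to\frac{2+c+2t}{(1+t)(2+c)}.
\]
As $\varepsilon$ approaches $c/(2+3c)$, the number $t$ approaches $c/2$ and this limit approaches $4(1+c)/(2+c)^2$. It remains to fix $\varepsilon$ close enough to $c/(2+3c)$.
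\end{proof}

The factor $4(1+c)/(2+c)^2$ is less than $1$ for every $c\in(0,1)$, and it tends to $8/9$ as $c\to1$.

\section{Some good quantum codes}\label{sec3}

Table \ref{tab} lists attainable pairs for four primes. Each row satisfies $\delta+a\varepsilon\leq H(\delta)-1/(q-1)$, so it follows from Theorems \ref{tvz} and \ref{chord}. The last three columns are rounded.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
$q$ & $\delta$ & $\varepsilon$ & $\delta^*$ & $R^*$ & $R^*-(1-2H(\delta^*))$\\
\hline\hline
41 & 0.08 & 0.081 & 0.08013 & 0.76459 & $2\cdot10^{-7}$\\
53 & 0.07 & 0.09 & 0.07241 & 0.78982 & $7\cdot10^{-5}$\\
101 & 0.05 & 0.11 & 0.05553 & 0.84298 & $5\cdot10^{-4}$\\
1009 & 0.02 & 0.14 & 0.02472 & 0.93464 & $8\cdot10^{-4}$\\
\hline\hline
\end{tabular}
\medskip
\caption{Stabilizer codes over prime fields exceeding the asymptotic GV bound}
\label{tab}
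\end{table}

\begin{exa}
Consider the row $q=101$. Here $H(\delta)\approx0.07151$, $H(\varepsilon)\approx0.14754$ and $a\approx0.10144$. Theorem \ref{tvz} supplies codes of length $m$ and distance about $0.0615\,m$, while we need $(\delta+a\varepsilon)m\approx0.0612\,m$. The appended block has length about $0.101\,m$, and its own distance is only about $0.011\,m$.
\end{exa}

\begin{rem}
The dual-containing codes behind Theorem \ref{main} have rate tending to $(1+R^*)/2>1-H(\delta^*)$. Thus, for every $q\geq41$, linear codes over $\F_{q^2}$ that contain their Hermitian duals also exceed the classical GV bound.
\end{rem}

\begin{rem}
We do not settle the case $q\leq37$, which includes qubits. A numerical check shows that, for $q=37$, the codes of Theorem \ref{tvz} miss the hypothesis of Corollary \ref{transfer}. Near the threshold the gain in rate is very small, as Table \ref{tab} shows. The construction is also probabilistic: for fixed $\tau$ in the proof of Theorem \ref{chord}, all but an exponentially small proportion of the unitary matrices work, but we do not exhibit one.
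\end{rem}

\section*{Appendix}

Here we prove Theorem \ref{enl}. We use the following standard facts \cite{Taylor}. The norm $x\mapsto x^{q+1}$ maps $\F_Q^*$ onto $\F_q^*$, with fibres of size $q+1$. A nondegenerate Hermitian space over $\F_Q$ has an orthonormal basis. By Witt's theorem, the unitary group $\mathrm{U}_\ell$ of $\F_Q^\ell$ is transitive on the nonzero vectors $\mathbf{y}$ with a given value of $\mathbf{y}\cdot_h\mathbf{y}$.

The first lemma is due to Carlet, Mesnager, Tang, Qi and Pellikaan \cite{CMTQP}. We include a short proof.

\begin{lem}\label{lcd}
Let $q>2$ and let $A\subsetneq\F_Q^m$ be a linear code. After multiplying the coordinates by suitable nonzero scalars, $A\cap A^{\perp_h}=\{\mathbf{0}\}$.
\end{lem}

\begin{proof}
Let $M$ be an $r\times m$ generator matrix of $A^{\perp_h}$. Multiplying the $i$-th coordinate of $A$ by $c_i^{-q}$ multiplies the $i$-th column of $M$ by $c_i$. Put $v_i=c_i^{q+1}$. By the Cauchy-Binet formula, the Hermitian Gram determinant of the new rows is
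\[
\sum_{|I|=r}\det(M_I)^{q+1}\prod_{i\in I}v_i ,
\]
where $M_I$ consists of the columns indexed by $I$. This is a nonzero polynomial of degree at most one in each $v_i$. Each $v_i$ can take any of the $q-1\geq2$ values in $\F_q^*$, so some choice makes it nonzero. For that choice $A^{\perp_h}$ is nondegenerate, which is the claim.
\end{proof}

\begin{lem}\label{orbit}
Let $\ell\geq2$, let $\mathbf{y}\in\F_Q^\ell$ be nonzero and let $Y\subseteq\F_Q^\ell$. If $g$ is uniformly distributed in $\mathrm{U}_\ell$, then $\Pr(\mathbf{y}\in gY)\leq|Y|\,Q^{1-\ell}$.
\end{lem}

\begin{proof}
The vector $g^{-1}\mathbf{y}$ is uniform on the orbit of $\mathbf{y}$, so it suffices to show that this orbit has at least $Q^{\ell-1}$ elements. The orbit is the set of nonzero solutions of $\sum w_i^{q+1}=c$, where $c=\mathbf{y}\cdot_h\mathbf{y}\in\F_q$. Every choice of $w_1,\ldots,w_{\ell-1}$ extends to at least one solution. If $c=0$ we must discard the zero vector, but then the choice $(1,0,\ldots,0)$ extends in $q+1$ ways, which makes up for it.
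\end{proof}

\begin{proof}[Proof of Theorem \ref{enl}]
Scaling coordinates does not change weights. So by Lemma \ref{lcd} we may assume that $\F_Q^m=A\oplus U$, where $U=A^{\perp_h}$ is nondegenerate of dimension $r$. Choose an orthonormal basis $\mathbf{u}_1,\ldots,\mathbf{u}_r$ of $U$ and an element $\xi\in\F_Q$ with $\xi^{q+1}=-1$. Let $\mathbf{e}_1,\ldots,\mathbf{e}_\ell$ be the standard basis of $\F_Q^\ell$.

Define a linear map $\lambda:U\to\F_Q^\ell$ by $\lambda\mathbf{u}_i=\xi\mathbf{e}_i$. Let $T$ be the span of the vectors $\mathbf{e}_{r+j}+\xi\mathbf{e}_{r+s+j}$, $1\leq j\leq s$. Then $\lambda$ is injective, $\dim T=s$, $T\cap\lambda U=\{\mathbf{0}\}$, and
\begin{equation}\label{orth}
\lambda\mathbf{u}\cdot_h\lambda\mathbf{u}'=-\mathbf{u}\cdot_h\mathbf{u}',\qquad\mathbf{t}\cdot_h\lambda\mathbf{u}=0,\qquad\mathbf{t}\cdot_h\mathbf{t}'=0
\end{equation}
for all $\mathbf{u},\mathbf{u}'\in U$ and $\mathbf{t},\mathbf{t}'\in T$. For $g\in\mathrm{U}_\ell$, we enlarge the direct sum $A\oplus gT$ to
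\[
C_g=\left\{\left(\mathbf{a}+\mathbf{u},\;g(\lambda\mathbf{u}+\mathbf{t})\right)\;:\;\mathbf{a}\in A,\ \mathbf{u}\in U,\ \mathbf{t}\in T\right\}\subseteq\F_Q^{m+\ell}.
\]
This code has dimension $m+s$. Let $S_g$ be its subcode given by $\mathbf{a}=\mathbf{0}$, which has dimension $r+s$. By \eqref{orth}, and because $g$ is unitary and $U$ is orthogonal to $A$, the codes $S_g$ and $C_g$ are orthogonal. Their dimensions add up to $m+\ell$. Hence $C_g^{\perp_h}=S_g\subseteq C_g$ for every $g$.

It remains to find $g$ such that $C_g$ has minimum distance at least $d$. Choose $g$ uniformly at random. We divide the nonzero vectors $(\mathbf{x},\mathbf{y})$ of weight less than $d$ into three classes.

\emph{First, $\mathbf{y}=\mathbf{0}$.} If such a vector lies in $C_g$, then $\lambda\mathbf{u}+\mathbf{t}=\mathbf{0}$, so $\mathbf{u}=\mathbf{0}$. Then $\mathbf{x}$ is a nonzero word of $A$ of weight less than $d$, which is impossible.

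\emph{Second, $0<\wt(\mathbf{y})<e$.} If such a vector lies in $C_g$, then $\mathbf{y}\in g(\lambda U+T)$, whatever $\mathbf{x}$ is. The space $\lambda U+T$ has $Q^{r+s}$ elements. By Lemma \ref{orbit}, each $\mathbf{y}$ has this property with probability at most $Q^{r+s+1-\ell}=Q^{1-s}$. So $C_g$ meets this class with probability at most $Q^{1-s}V(\ell,e-1)$.

\emph{Third, $\wt(\mathbf{y})\geq e$.} Let $\mathbf{u}$ be the component of $\mathbf{x}$ in $U$. The vector $(\mathbf{x},\mathbf{y})$ lies in $C_g$ exactly when $\mathbf{y}\in g(\lambda\mathbf{u}+T)$. By Lemma \ref{orbit}, this has probability at most $Q^{s+1-\ell}=Q^{1-r-s}$. So $C_g$ meets this class with probability at most $Q^{1-r-s}W(m,\ell,e,d)$.

By \eqref{crit}, some $C_g$ avoids all three classes, and it is therefore an $[m+\ell,m+s,\geq d]$ code. Theorem \ref{herm} turns it into a stabilizer code with $2(m+s)-(m+\ell)=m-r=k$ logical qudits.
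\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AK} Ashikhmin, A., Knill, E. Nonbinary quantum stabilizer codes, {\it IEEE Trans. Inform. Theory} {\bf 47} (2001) 3065--3072.

\bibitem{ALT} Ashikhmin, A., Litsyn, S., Tsfasman, M.A. Asymptotically good quantum codes, {\it Phys. Rev. A} {\bf 63} (2001) 032311.

\bibitem{BBGS} Bassa, A., Beelen, P., Garcia, A., Stichtenoth, H. Towers of function fields over non-prime finite fields, {\it Mosc. Math. J.} {\bf 15} (2015) 1--29.

\bibitem{BDH} Brun, T., Devetak, I., Hsieh, M.-H. Correcting quantum errors with entanglement, {\it Science} {\bf 314} (2006) 436--439.

\bibitem{CMTQP} Carlet, C., Mesnager, S., Tang, C., Qi, Y., Pellikaan, R. Linear codes over $\F_q$ are equivalent to LCD codes for $q>3$, {\it IEEE Trans. Inform. Theory} {\bf 64} (2018) 3010--3017.

\bibitem{FLX} Feng, K., Ling, S., Xing, C. Asymptotic bounds on quantum codes from algebraic geometry codes, {\it IEEE Trans. Inform. Theory} {\bf 52} (2006) 986--991.

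\bibitem{FM} Feng, K., Ma, Z. A finite Gilbert-Varshamov bound for pure stabilizer quantum codes, {\it IEEE Trans. Inform. Theory} {\bf 50} (2004) 3323--3325.

\bibitem{GHR} Galindo, C., Hernando, F., Ruano, D. Stabilizer quantum codes from $J$-affine variety codes and a new Steane-like enlargement, {\it Quantum Inf. Process.} {\bf 14} (2015) 3211--3231.

\bibitem{GS} Garcia, A., Stichtenoth, H. A tower of Artin-Schreier extensions of function fields attaining the Drinfeld-Vl\u{a}du\c{t} bound, {\it Invent. Math.} {\bf 121} (1995) 211--222.

\bibitem{Hamada} Hamada, M. Concatenated quantum codes constructible in polynomial time: Efficient decoding and error correction, {\it IEEE Trans. Inform. Theory} {\bf 54} (2008) 5689--5704.

\bibitem{KKKS} Ketkar, A., Klappenecker, A., Kumar, S., Sarvepalli, P.K. Nonbinary stabilizer codes over finite fields, {\it IEEE Trans. Inform. Theory} {\bf 52} (2006) 4892--4914.

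\bibitem{LB} Lai, C.-Y., Brun, T.A. Entanglement-assisted quantum error-correcting codes with imperfect ebits, {\it Phys. Rev. A} {\bf 86} (2012) 032319.

\bibitem{LS} Lison\v{e}k, P., Singh, V. Quantum codes from nearly self-orthogonal quaternary linear codes, {\it Des. Codes Cryptogr.} {\bf 73} (2014) 417--424.

\bibitem{Mat} Matsumoto, R. Improvement of Ashikhmin-Litsyn-Tsfasman bound for quantum codes, {\it IEEE Trans. Inform. Theory} {\bf 48} (2002) 2122--2124.

\bibitem{Nie} Niehage, A. Nonbinary quantum Goppa codes exceeding the quantum Gilbert-Varshamov bound, {\it Quantum Inf. Process.} {\bf 6} (2007) 143--158.

\bibitem{Steane} Steane, A.M. Enlargement of Calderbank-Shor-Steane quantum codes, {\it IEEE Trans. Inform. Theory} {\bf 45} (1999) 2492--2495.

\bibitem{Taylor} Taylor, D.E. {\it The geometry of the classical groups}. Heldermann, Berlin, 1992.

\bibitem{TVZ} Tsfasman, M.A., Vl\u{a}du\c{t}, S.G., Zink, T. Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound, {\it Math. Nachr.} {\bf 109} (1982) 21--28.

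\bibitem{YZ1} Yuan, C., Zhu, R. Improvement of the Gilbert-Varshamov bound for linear codes and quantum codes. Preprint arXiv:2601.18590.

\bibitem{YZ2} Yuan, C., Zhu, R. A $\Theta(n)$-multiplicative improvement of the Gilbert-Varshamov bound for linear and quantum codes. Preprint arXiv:2611.16447.

\end{thebibliography}
\end{document}
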